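\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dn}{\operatorname{dn}}

\begin{document}

\title[Triple magnification of rogue waves]{Triple magnification of rogue waves on the double-periodic and finite-gap backgrounds in the focusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogue waves on the double-periodic background of the focusing nonlinear Schr\"odinger equation were found numerically to exceed three times the mean amplitude of the background. We prove this law for finite-gap backgrounds of every genus, with the mean taken over the phases and the wave generated at the eigenvalue farthest from the imaginary axis. Equality holds only for the Peregrine solution, and the law can fail at the other eigenvalues. The proof rests on an exact addition formula, which removes one eigenvalue from the amplitude distribution.
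\end{abstract}
\maketitle

\section{Introduction}

A wave is called rogue when it is short-lived and much taller than the waves around it. Such waves occur at sea, in water tanks, and in optical fibers \cite{Kharif,Xu}. Their standard model is the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iu_t+\tfrac12u_{xx}+|u|^2u=0 .
\end{equation}
The simplest rogue wave, the Peregrine solution \cite{Peregrine}, rises to exactly three times the amplitude of its constant background.

Rogue waves on periodic travelling waves were constructed in \cite{CP18,FLT,CPW20}, and more recently in \cite{ShiFeng}. Chen, Pelinovsky, and White \cite{CPW} used the one-fold Darboux transformation to construct them on the double-periodic solutions of \cite{AEK},
\begin{equation}\label{solB}
u=k\,\frac{\cn(t;k)\cn(\sqrt{1+k}\,x;\kappa)+i\sqrt{1+k}\,\sn(t;k)\dn(\sqrt{1+k}\,x;\kappa)}
{\sqrt{1+k}\,\dn(\sqrt{1+k}\,x;\kappa)-\dn(t;k)\cn(\sqrt{1+k}\,x;\kappa)}\,e^{it}
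\end{equation}
with $\kappa^2=(1-k)/(1+k)$, and
\begin{equation}\label{solA}
u=\frac{\dn(t;k)\cn(\sqrt2\,x;\kappa)+i\sqrt{k(1+k)}\,\sn(t;k)}{\sqrt{1+k}-\sqrt k\,\cn(t;k)\cn(\sqrt2\,x;\kappa)}\,e^{ikt}
\end{equation}
with $\kappa^2=(1-k)/2$, where $k\in(0,1)$. They compared the height $H$ of the rogue wave with the maximum and with the mean of the background amplitude:
\[
M_1=\frac{H}{\max|u|},\qquad M_2=\frac{H}{\av{|u|}} .
\]
They obtained $M_1\le3$. They computed $M_2$ numerically for seven rogue waves, found values between $3.55$ and $5.03$, and argued that $M_2>3$ for all rogue waves on these backgrounds. Their construction was carried over to the Hirota equation in \cite{SMS}, and the instability of the backgrounds was computed in \cite{Pel21}.

Constant, travelling, and double-periodic waves are finite-gap solutions of genus zero, one, and two. A solution of genus $N-1$ has $N$ distinct eigenvalues $\lambda_1,\dots,\lambda_N$ with $a_j=\re\lambda_j>0$, and the solutions with given eigenvalues fill a torus of phases. The maximum of $|u|$ on this torus is
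\[
S=a_1+\dots+a_N,
\]
as shown in \cite{Wright16,BT17,Wright19}. By the peak-height formula of \cite{Chin}, the Darboux transformation at $\lambda_j$ can raise it to $H_j=S+2a_j$. This determines $M_1$. The mean intensity $\av{|u|^2}$ was computed in \cite{BET} and identified with a Dirichlet energy in \cite{BT24}. These results do not determine $M_2$, because $|u|$ is not a conserved density. We know of no earlier proof of the bound $M_2>3$, even for the families \eqref{solB} and \eqref{solA}.

The purpose of this work is to prove that bound in every genus. From now on $\av{\cdot}$ is the average over the torus of phases. It equals the average over $(x,t)\in\R^2$ for every solution of genus at most two, and in higher genus whenever the frequencies are rationally independent. The main result is the following.

\medskip\noindent
\emph{For every $N\ge1$ and all distinct eigenvalues with positive real parts,}
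\begin{equation}\label{main}
3\av{|u|}\le S+2\max_ja_j ,
\end{equation}
\emph{with equality only for $N=1$. Hence the tallest wave generated at an eigenvalue with the largest real part satisfies $M_1\le3\le M_2$, and either equality singles out the Peregrine solution. For no $N$ can the constant in \eqref{main} be increased.}
\medskip

We also verify that this wave is localized in both $x$ and $t$, for almost all eigenvalues in every genus and for all $k$ in \eqref{solB} and \eqref{solA}. The choice of the eigenvalue matters. For the real eigenvalue of \eqref{solA} we find that $M_2$ tends to a limit smaller than $2$ as $k\to0$, so the claim of \cite{CPW} does not hold for all rogue waves.

The main new tool is the addition formula \eqref{addition}. It says that if the phases are weighted by the squared norm of the eigenfunction at $\lambda_j$, then $|u|$ has exactly the distribution of $|a_j+v|$, where $v$ is a finite-gap solution with $\lambda_j$ deleted.

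Section \ref{s2} derives the addition formula by moving one eigenvalue to infinity. Section \ref{s3} proves \eqref{main}. Section \ref{s4} applies it to rogue waves and treats the double-periodic backgrounds in detail. Section \ref{s5} lists open questions. Two computations are placed in Appendices \ref{appA} and \ref{appB}.

\section{Algebraic method with a moving eigenvalue}\label{s2}

Equation \eqref{nls} is the compatibility condition of $\varphi_x=U\varphi$ and $\varphi_t=V\varphi$, where
\begin{equation}\label{lax}
U=\begin{pmatrix}\lambda&u\\-\bar u&-\lambda\end{pmatrix},\qquad
V=i\begin{pmatrix}\lambda^2+\frac12|u|^2&\frac12u_x+\lambda u\\ \frac12\bar u_x-\lambda\bar u&-\lambda^2-\frac12|u|^2\end{pmatrix}.
\end{equation}
We use the variable $z=i\lambda$ and write $z_j=i\lambda_j=\xi_j+ia_j$. The set $E=\{z_1,\dots,z_N\}$ lies in the upper half-plane and is called the spectrum. We put
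\[
P(z)=\prod_{j=1}^N(z-z_j)(z-\bar z_j).
\]
For a polynomial $F$ we write $F^*(z)=\overline{F(\bar z)}$ and $\re F=\frac12(F+F^*)$.

\subsection{Finite-gap solutions and their averages}\label{s21}

We recall the standard theory \cite{IK,Previato,BBEIM}. Let $w(z)=w_Nz^N+\dots+w_0$ with $w_m\in\R^3$, and let $W=w\cdot\sigma$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The finite-gap solutions with spectrum $E$ are described by
\[
W_x=[U,W],\qquad W_t=[V,W],\qquad w\cdot w=P,\qquad w_N=(0,0,1),
\]
with $W_{12}=iuz^{N-1}+\cdots$. In particular,
\begin{equation}\label{amp}
|u|=|w_N\times w_{N-1}| .
\end{equation}
The polynomials $w$ satisfying the last two constraints form an $N$-dimensional torus $\mathcal T_E$. Its translations are generated by the commuting vector fields
\begin{equation}\label{flows}
\dot w(z)=\frac{w(\mu)\times w(z)}{z-\mu},\qquad\mu\in\R .
\end{equation}
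These fields include, as linear combinations, the phase rotation of $u$ and the flows in $x$ and $t$. For $N\le3$ those three flows span all the translations, which is why the two averages named in the introduction agree. The case $N=3$ is the third-order Lax--Novikov equation of \cite{CPW}.

The uniform measure on $\mathcal T_E$ has a simple algebraic form. Since $P$ has simple roots, the components of $w$ have no common zero. Thus $P$ is a regular value of the map $w\mapsto w\cdot w$, and the compact level set $\{w\cdot w=P\}$ carries the measure
\begin{equation}\label{leray}
\delta(w\cdot w-P)\,dw ,
\end{equation}
where $dw$ is the Lebesgue measure on all the coefficients. The fields \eqref{flows} preserve $w\cdot w$ and $w_N$. They are divergence-free, since their components are sums of cross products of the coefficients. Hence \eqref{leray} induces the uniform measure on $\mathcal T_E$. It is also invariant under rotations of $\R^3$. So the average $\av{\cdot}_E$ of a rotation-invariant function, such as \eqref{amp}, is its average with respect to the normalized measure \eqref{leray}. Such averages depend continuously on $E$.

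\subsection{Separation of one eigenvalue}

Let $N\ge2$ and fix $j$. Put
\[
\zeta=z_j=\xi+ia,\qquad D=(z-\zeta)(z-\bar\zeta),\qquad P_j=P/D,\qquad E_j=E\setminus\{z_j\}.
\]
Identify $\R^3$ with $\C\times\R$ and write $w=(\alpha,\gamma)$, where $\alpha$ is a complex polynomial and $\gamma$ is a real one. Then $w\cdot w=\alpha\alpha^*+\gamma^2$.

The vector $w(\zeta)\in\C^3$ is nonzero and null, so its real and imaginary parts are orthogonal and of equal length. After a rotation we may assume that $\alpha^*(\zeta)=\gamma(\zeta)=0$. This rotation is unique up to a rotation about the third axis. We obtain
\begin{equation}\label{AC}
\alpha=(z-\bar\zeta)A,\qquad\gamma=DC,\qquad AA^*+DC^2=P_j,
\end{equation}
where $A=A_0z^{N-1}+A_1z^{N-2}+\cdots$ is complex and $C=C_0z^{N-2}+C_1z^{N-3}+\cdots$ is real. The two leading coefficients of $w$ are given by
\begin{equation}\label{lead}
w_N=(A_0,C_0),\qquad w_{N-1}+\xi w_N=(A_1+iaA_0,\ C_1-\xi C_0).
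\end{equation}
The Jacobian of this change of variables is constant on the level set (Appendix \ref{appA}). Therefore $\av{\cdot}_E$ is the average with respect to
\[
d\nu_\xi=\delta(AA^*+DC^2-P_j)\,dA\,dC .
\]

We introduce the weight
\[
\chi_j=\frac{|A(\zeta)|}{|P_j(\zeta)|^{1/2}}=\frac{|w(\zeta)|}{\sqrt2\,a\,|P_j(\zeta)|^{1/2}} .
\]
The entries of the nilpotent matrix $W(z_j)$ are the squared eigenfunctions at $\lambda_j$. So $\chi_j$ is proportional to $|\varphi_1|^2+|\varphi_2|^2$ for the bounded solution $\varphi$ of \eqref{lax}. It satisfies
\begin{equation}\label{chi}
\av{\chi_j}_E\ge1,\qquad\theta_j\le\chi_j\le\frac1{\theta_j},\qquad\text{where}\quad
\theta_j=\prod_{l\ne j}\left|\frac{z_j-z_l}{z_j-\bar z_l}\right|^{1/2}.
\end{equation}
Indeed, \eqref{AC} gives $A(\zeta)A^*(\zeta)=P_j(\zeta)$. Hence the map $A\mapsto A^*$, which preserves $\nu_\xi$, sends $\chi_j$ to $1/\chi_j$, and $2\av{\chi_j}=\av{\chi_j+1/\chi_j}\ge2$. Next, $|A|^2\le P_j$ on $\R$. By the maximum principle, $|A(z)|\le\prod_{l\ne j}|z-\bar z_l|$ in the upper half-plane, and the same holds for $A^*$. At $z=\zeta$ these are the two bounds on $\chi_j$.

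\subsection{Deformation of the eigenvalue}

We now let $\xi$ increase while $a$ and $P_j$ stay fixed. Assume first that $a_l\ne a$ for $l\ne j$, so that $P_j(\zeta)$ never vanishes. With a dot for $d/d\xi$, consider the system
\begin{equation}\label{deform}
\dot A=\varepsilon\,(z-\zeta)\,C,\qquad
\dot C=\re\frac{C-\bar\varepsilon A}{z-\zeta},\qquad
\bar\varepsilon=\frac{C(\zeta)}{A(\zeta)} .
\end{equation}
The right-hand sides are polynomials of the required degrees. The system has three properties.

\emph{First, it preserves $AA^*+DC^2$.} We have $\dot D=-2(z-\xi)$ and
\[
2D\dot C=2(z-\xi)C-\bar\varepsilon(z-\bar\zeta)A-\varepsilon(z-\zeta)A^* .
\]
Hence $\dot AA^*+A\dot A^*+2DC\dot C+\dot DC^2=0$. On bounded intervals of $\xi$ the constraint keeps $(A,C)$ bounded and keeps $A(\zeta)$ away from zero. So the solutions exist for all $\xi$.

\emph{Second, it preserves $|u|$.} From \eqref{AC} and \eqref{deform},
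\[
(\dot\alpha,\dot\gamma)=\bigl(\varepsilon\gamma,\,-\re(\bar\varepsilon\alpha)\bigr)-\bigl(A,\,(z-\xi)C\bigr).
\]
The first term is an infinitesimal rotation of $\C\times\R$. The second term leaves $w_N$ fixed and changes $w_{N-1}$ by $-w_N$. Neither of them changes \eqref{amp}.

\emph{Third, it preserves the measure $|A(\zeta)|\,dA\,dC$.} We compute the divergence of \eqref{deform}. The derivative of $\dot A$ with respect to $A$ is antilinear, so its real trace is zero. The equation for $C$ is linear in $C$:
\[
\dot C=\re\frac{C(z)-C(\zeta)}{z-\zeta}-\re\bigl[C(\zeta)L(z)\bigr],\qquad
L(z)=\frac{A(z)-A(\zeta)}{(z-\zeta)A(\zeta)} .
\]
The first term lowers the degree and has zero trace. In the basis of monomials, the second term has trace $-\re L(\zeta)$. The divergence is therefore $-\re[A'(\zeta)/A(\zeta)]$. Since $\dot A$ vanishes at $z=\zeta$, the total derivative of $A(\zeta)$ with respect to $\xi$ is $A'(\zeta)$. Thus the divergence equals $-\frac{d}{d\xi}\log|A(\zeta)|$, as required.

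By the first and third properties, the flow transports the measures $|A(\zeta)|\,d\nu_\xi$ into one another. By the second property, the ratio
\begin{equation}\label{ratio}
\frac{\int F(|u|)\,|A(\zeta)|\,d\nu_\xi}{\int|A(\zeta)|\,d\nu_\xi}
\end{equation}
is independent of $\xi$ for every continuous function $F$.

\subsection{Addition formula}

We evaluate \eqref{ratio} as $\xi\to+\infty$. Put $\eta=1/\xi$ and $C=\eta B$. The constraint becomes
\[
AA^*+\bigl[(1-\eta z)^2+a^2\eta^2\bigr]B^2=P_j ,
\]
which is smooth at $\eta=0$. Its solutions are uniformly bounded for small $\eta$, as one sees by taking real $z\in[-1,1]$.

At $\eta=0$ the constraint says that $(A,B)$ is a vector polynomial with spectrum $E_j$ and leading coefficient $(A_0,0)$, where $|A_0|=1$. This is a regular level set, made of rotated copies of $\mathcal T_{E_j}$, each with its uniform measure. Hence the normalized measures $\nu_\xi$ converge weakly to the uniform measure on this set. Moreover, $|A(\zeta)|/\xi^{N-1}\to1$ uniformly.

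We may take $A_0=1$ in the limit. By \eqref{amp} and \eqref{lead},
\[
|u|^2\to(a+\im A_1)^2+B_0^2 .
\]
The pair $(\im A_1,B_0)$ is the part of the second coefficient of $(A,B)$ orthogonal to the leading one. Up to a fixed isometry of the plane, it is the value $v$ of the corresponding solution with spectrum $E_j$. The distribution of $v$ is rotation invariant. We have proved the following \emph{addition formula: for every continuous $F$,}
\begin{equation}\label{addition}
\bigl\langle\chi_j\,F(|u|)\bigr\rangle_E=\av{\chi_j}_E\,\bigl\langle F(|a_j+v|)\bigr\rangle_{E_j}.
\end{equation}
The assumption $a_l\ne a_j$ is removed by continuity in $E$.

Combining \eqref{addition} with \eqref{chi}, we obtain for $F\ge0$
\begin{equation}\label{compare}
\theta_j\bigl\langle F(|a_j+v|)\bigr\rangle_{E_j}\le\bigl\langle F(|u|)\bigr\rangle_E\le\theta_j^{-2}\bigl\langle F(|a_j+v|)\bigr\rangle_{E_j}.
\end{equation}
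Iteration of \eqref{compare} recovers the known formula $\max|u|=S$. It also gives $|u|\ge2a_j-S$.

\section{Mean amplitude of the finite-gap waves}\label{s3}

We first bound the mean intensity $I(E)=\av{|u|^2}_E$ from above. We then use \eqref{compare} to bound the fluctuations of $|u|$ from below.

\subsection{Mean intensity}\label{s31}

The curve $y^2=P(z)$ has two points $\infty_\pm$, at which $y\sim\pm z^N$. It carries unique differentials
\begin{equation}\label{pq}
dp=\frac{\mathsf p(z)}{y}\,dz,\qquad dq=\frac{\mathsf q(z)}{y}\,dz
\end{equation}
with real periods, such that $p=\pm z+O(1)$ and $q=\pm z^2+O(1)$ at $\infty_\pm$. The polynomials $\mathsf p$ and $\mathsf q$ are real. By \cite[(A.2)]{BET} (see also \cite{BT24}), the average of $|u|^2$ over $x$ equals $I(E)$ for every solution with spectrum $E$ and every $t$, and
\begin{equation}\label{pexp}
p=z+\text{const}+\frac{I(E)}{2z}+O(z^{-2})\quad\text{at }\infty_+ .
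\end{equation}

We claim that, for disjoint spectra $E'$ and $E''$,
\begin{equation}\label{subadd}
I(E'\cup E'')\le I(E')+I(E'').
\end{equation}
Let $G_E=\im p$, with the additive constant chosen so that $G_E$ is odd in $y$. This function is single-valued and harmonic on the finite part of the curve. By uniqueness it changes sign under $(z,y)\mapsto(\bar z,\bar y)$, so it vanishes for real $z$.

Consider the four-sheeted surface over $\im z\ge0$ on which the square roots $y'$ and $y''$ for $E'$ and $E''$ are both defined. Take $y=y'y''$ for the union $E=E'\cup E''$. On this surface the function
\[
\mathcal G=\im z-G_{E'}-G_{E''}+G_E
\]
is harmonic and vanishes over $\R$. In the four ends it equals $(1-s')(1-s'')\im z+O(1/|z|)$, where $s',s''=\pm1$. Hence $\mathcal G\ge0$ by the minimum principle. In the end $s'=s''=1$, along $z=iY$, expansion \eqref{pexp} gives
\[
\mathcal G=\frac{I(E')+I(E'')-I(E)}{2Y}+O(Y^{-2}),
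\]
which proves \eqref{subadd}.

A single eigenvalue corresponds to a wave of constant amplitude $a_j$. Therefore
\begin{equation}\label{sumsq}
I(E)\le\sum_ja_j^2 .
\end{equation}

\subsection{Two eigenvalues}\label{s32}

Let $N=2$, $a_1\ge a_2$, and $d=\xi_2-\xi_1$. A real translation of $z$ changes neither \eqref{amp} nor \eqref{leray}, so we take $\xi_1=0$ and $j=1$. Then $C_1=0$, and \eqref{lead} gives $|A(\zeta)|=|w_1|$. The coefficient of $z^3$ in $w\cdot w=P$ gives $w_2\cdot w_1=-d$. Hence $|A(\zeta)|^2=d^2+|u|^2$.

By \eqref{addition}, $|u|$ is distributed as $|a_1+a_2e^{i\phi}|$, where the density of $\phi$ is proportional to
\[
\bigl(d^2+|a_1+a_2e^{i\phi}|^2\bigr)^{-1/2}=\frac{\text{const}}{|1+\tau e^{i\phi}|},\qquad
\tau=\frac{|z_1-\bar z_2|-|z_1-z_2|}{|z_1-\bar z_2|+|z_1-z_2|}.
\]
Write $(1+s)^{-1/2}=\sum_n(-1)^n\beta_ns^n$. Since $\beta_{n+1}/\beta_n=(2n+1)/(2n+2)\ge\frac12$, the mean of $\cos\phi$ is
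\[
-\frac{\sum_n\beta_n\beta_{n+1}\tau^{2n+1}}{\sum_n\beta_n^2\tau^{2n}}\le-\frac\tau2 .
\]
Consequently,
\begin{equation}\label{pair}
I(\{z_1,z_2\})\le a_1^2+a_2^2-a_1a_2\tau .
\end{equation}
We also record that
\begin{equation}\label{tau}
0<\tau=\frac{4a_1a_2}{(|z_1-\bar z_2|+|z_1-z_2|)^2}\le\frac{a_2}{a_1},\qquad
\left|\frac{z_1-z_2}{z_1-\bar z_2}\right|=\frac{1-\tau}{1+\tau}\ge(1-\tau)^2 .
\end{equation}

The mean intensity alone cannot yield \eqref{main}. For any $N$, with $a_1=\max_j a_j$, inequality \eqref{sumsq} gives $8I\le8a_1S\le(S+2a_1)^2$. This is the intensity criterion for rogue waves used in \cite{BET}. The constant $8$ is approached for $N=2$, $a_1=a_2$, and $d\to\infty$. So the Cauchy--Schwarz inequality gives no more than $M_2\ge2\sqrt2$.

\subsection{Proof of the triple bound}

We need one elementary inequality:
\begin{equation}\label{circle}
g(R):=\frac1{2\pi}\int_0^{2\pi}|1+Re^{i\phi}|\,d\phi\le1+cR^2,\qquad c=\frac{15}{49},\quad R\ge0 .
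\end{equation}
For $R\le1$ we have $g(R)=\sum_n\binom{1/2}{n}^2R^{2n}$ and $g(1)=4/\pi<32/25$. Thus $g(R)\le1+\frac7{25}R^2\le1+cR^2$. For $R\ge1$ we have $g(R)=R\,g(1/R)\le R+\frac7{25R}$, and
\[
1+cR^2-R-\frac7{25R}=\frac cR\Bigl(R-\frac75\Bigr)^2\Bigl(R-\frac7{15}\Bigr)\ge0 .
\]

For $N=1$, \eqref{main} is an equality. Let $N\ge2$, and rescale so that $a_1=\max_ja_j=1$. Put $r=(S+2)/3>1$ and suppose, for a contradiction, that
\begin{equation}\label{contra}
\av{|u|}\ge r .
\end{equation}
Write $I=I(E)$, and introduce
\[
\delta=\sum_{l\ge2}a_l(1-a_l),\qquad\Delta=\sum_{l\ge1}a_l^2-I,\qquad J=(r-1)(2-r)\le\frac14 .
\]
Let $\tau_l$ be the number $\tau$ for the pair $z_1,z_l$. By \eqref{subadd} and \eqref{pair},
\begin{equation}\label{Delta}
\Delta\ge a_l\tau_l>0,\qquad l\ge2 .
\end{equation}
Since $\sum_la_l^2=3r-2-\delta$, assumption \eqref{contra} gives
\begin{equation}\label{upper}
\bigl\langle(|u|-r)^2\bigr\rangle\le I-r^2=J-\delta-\Delta .
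\end{equation}
We shall show that the left-hand side is in fact larger than $J-\delta-\Delta$.

\emph{Range of $r$.} By \eqref{upper} we have $J>\delta\ge0$, so $r<2$ and $S<4$. Also $a_l\le S-1$ for $l\ge2$, whence
\[
\delta\ge(S-1)(2-S)=3(r-1)(4-3r).
\]
The right-hand side is at least $J$ if $r\le\frac54$. Therefore $\frac54<r<2$.

\emph{Lower bound on $\theta_1$.} If $a_l\le\frac34$, then $\tau_l\le a_l\le4a_l(1-a_l)$ by \eqref{tau}. If $a_l>\frac34$, then $\tau_l\le\frac43\Delta$ by \eqref{Delta}. At most three indices $l\ge2$ are of the second kind, because $S<4$. Using \eqref{tau} again, we get
\begin{equation}\label{theta}
\theta_1\ge\prod_{l\ge2}(1-\tau_l)\ge1-\sum_{l\ge2}\tau_l\ge1-4(\delta+\Delta).
\end{equation}

\emph{Fluctuations after removal of $z_1$.} Let $I_1=I(E\setminus\{z_1\})$. From \eqref{subadd} and \eqref{upper} we have $I_1\ge I-1\ge r^2-1$. From \eqref{sumsq} we have $I_1\le S-1=3(r-1)$. By the rotation invariance of $v$ and \eqref{circle},
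\[
h:=\bigl\langle(|1+v|-r)^2\bigr\rangle_{E_1}=1+I_1+r^2-2r\av{g(|v|)}_{E_1}\ge(r-1)^2+(1-2cr)I_1 .
\]
The last expression is affine in $I_1$, so it suffices to examine the two endpoints. At $I_1=3(r-1)$ it equals
\[
J+2r(r-1)(1-3c)>J .
\]
At $I_1=r^2-1$ it equals
\[
J+(r-1)\bigl[3r-2-2cr(r+1)\bigr].
\]
The bracket is concave in $r$ and takes the values $11/392$ at $r=\frac54$ and $16/49$ at $r=2$. So it is positive on the whole range, and $h>J$.

Finally, we apply \eqref{compare} with $F(s)=(s-r)^2$. By \eqref{theta} and $0<J\le\frac14$,
\[
\bigl\langle(|u|-r)^2\bigr\rangle\ge\theta_1h>\theta_1J\ge J-4J(\delta+\Delta)\ge J-\delta-\Delta .
\]
This contradicts \eqref{upper}, and \eqref{main} holds strictly for $N\ge2$.

To see that the constant is optimal for each $N$, let $a_2,\dots,a_N\to0$. Since $2a_1-S\le|u|\le S$, the ratio $(S+2a_1)/\av{|u|}$ tends to $3$.

\section{Rogue waves on the finite-gap and double-periodic backgrounds}\label{s4}

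If $\varphi=(\varphi_1,\varphi_2)^t$ is a nonzero solution of \eqref{lax} at $\lambda_j$, the one-fold Darboux transformation gives the new solution
\begin{equation}\label{DT}
\hat u=u+\frac{4a_j\varphi_1\bar\varphi_2}{|\varphi_1|^2+|\varphi_2|^2}=u+4a_j\Pi_{12}.
\end{equation}
Here $\Pi$ is the orthogonal projector onto $\varphi$, and the Darboux matrix is $T=z-z_j\Pi-\bar z_j(1-\Pi)$.

\subsection{Height of the rogue waves}

Since $|\Pi_{12}|\le\frac12$, we always have $|\hat u|\le S+2a_j$. We check that the choice of $\varphi$ made in \cite{CPW} attains this bound.

Let $\Psi$ be the solution of \eqref{lax} that spans $\ker W(z_j)$, and let $T_j$ be its Darboux matrix. The matrix $\sigma_3W$ is monic and has the form $\left(\begin{smallmatrix}f_1&f_2\\-f_2^*&f_1^*\end{smallmatrix}\right)$. It annihilates $\Psi$ at $z_j$, and hence annihilates the vector orthogonal to $\Psi$ at $\bar z_j$. So it is divisible by $T_j$ on the right, and the quotient has the same form. This has two consequences.

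First, $T_jWT_j^{-1}$ is a polynomial. Thus the solution $\tilde u$ obtained from \eqref{DT} with $\varphi=\Psi$ belongs to the same torus $\mathcal T_E$.

Second, repeated division factors $\sigma_3W$ into $N$ Darboux matrices with projectors $\Pi^{(l)}$, where $\Pi^{(j)}$ projects onto $\Psi$. The coefficient of $z^{N-1}$ gives $u=-2\sum_la_l\Pi^{(l)}_{12}$. At a point where $|u|=S$, this forces $2\Pi^{(j)}_{12}=-u/S$. As in \cite{CPW}, choose $\varphi$ orthogonal to $\Psi$ at that point. Then $\Pi=1-\Pi^{(j)}$ there, and $|\hat u|=S+2a_j$. Hence
\begin{equation}\label{M}
H_j=S+2a_j,\qquad M_1=1+\frac{2a_j}S,\qquad M_2=\frac{S+2a_j}{\av{|u|}} .
\end{equation}
Together with \eqref{main}, this gives $M_1\le3\le M_2$ for the largest $a_j$, with strict inequalities unless $N=1$.

For $N\le3$, every solution with spectrum $E$ reaches $|u|=S$. For $N\ge4$ and rationally independent frequencies, every solution comes arbitrarily close to $S$, and the free choice of $\varphi$ at a point gives heights arbitrarily close to $H_j$. Since \eqref{main} is strict, each such solution carries waves with $M_2>3$.

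\subsection{Localization of the rogue waves}

The following condition is the analogue in any genus of the one found for travelling waves in \cite{CPW20}. \emph{Suppose that the polynomials in \eqref{pq} satisfy}
\begin{equation}\label{Gamma}
\Gamma_j:=\im\bigl(\overline{\mathsf p(z_j)}\,\mathsf q(z_j)\bigr)\ne0 .
\end{equation}
\emph{Then, for every $\varphi$ not proportional to $\Psi$,}
\begin{equation}\label{decay}
\hat u-\tilde u=O\bigl((|x|+|t|)^{-1}\bigr)\quad\text{as }|x|+|t|\to\infty .
\end{equation}

To prove this, use $y$ as a local coordinate at $z_j$. The Baker--Akhiezer function \cite{BBEIM} solves \eqref{lax}, is an eigenvector of $W$ with eigenvalue $y$, and has the form $\Psi=e^{-i(px+qt)}\Phi$. We normalize it to be regular and nonzero at $y=0$. At that point $p$ and $q$ are real, and $\Phi$ and $\partial_y\Phi$ are bounded in $(x,t)$.

Since $dz/dy=0$ at $y=0$, the derivative $\partial_y\Psi$ also solves \eqref{lax} at $\lambda_j$, and $W(z_j)\partial_y\Psi=\Psi$. So $\Psi$ and $\partial_y\Psi$ are linearly independent. Their Wronskian is a nonzero constant with modulus $|\det(\Phi,\partial_y\Phi)|$, whence $\inf|\Phi|>0$. Every $\varphi$ not proportional to $\Psi$ is parallel to
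\[
(c_0-i\ell)\,\Phi+\partial_y\Phi,\qquad\ell=\frac{2\,[\mathsf p(z_j)x+\mathsf q(z_j)t]}{P'(z_j)},
\]
with a constant $c_0$. Under \eqref{Gamma}, $|\ell|$ is comparable to $|x|+|t|$. The projectors onto $\varphi$ and $\Phi$ then differ by $O(1/|\ell|)$, which proves \eqref{decay}.

Appendix \ref{appB} shows that \eqref{Gamma} holds for all $j$ outside a set of spectra of measure zero.

\subsection{Double-periodic waves}

For the double-periodic waves, $N=3$ and $P(z)=\prod_j(z^2+e_j)$, where $e_j=\lambda_j^2$ are the numbers denoted by $z_j$ in \cite{CPW}. We show that \eqref{Gamma} holds for all three eigenvalues of \eqref{solB} and \eqref{solA} and all $k$.

Let $e=e_1+e_2+e_3$. The symmetry $z\mapsto-z$ and expansion \eqref{pexp} give
\[
\mathsf p=i\lambda(b-\lambda^2),\qquad\mathsf q=2\lambda^4-e\lambda^2+b',\qquad I=e-2b,
\]
with real $b$ and $b'$. Here $y^2=\prod_j(e_j-\lambda^2)$ and $dz=i\,d\lambda$. If $dp$ or $dq$ is purely imaginary on a segment between two branch points, then its integral over that segment vanishes, because all periods are real.

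\subsubsection{Real eigenvalues}

Let $0<e_1<e_2<e_3$. The differential $dp$ is imaginary on $(\lambda_1,\lambda_2)$, so $b\in(e_1,e_2)$. The differential $dq$ is imaginary on $(-\lambda_1,\lambda_1)$ and on $(\lambda_2,\lambda_3)$. So the two roots of $\mathsf q$, as a quadratic in $\lambda^2$, lie in $(0,e_1)$ and $(e_2,e_3)$. Thus $\mathsf p(z_j)$ is imaginary, $\mathsf q(z_j)$ is real, and neither is zero. This proves \eqref{Gamma} for any three distinct real eigenvalues.

For \eqref{solB}, the eigenvalues found in \cite{CPW} are
\[
\lambda_{1,2}=\tfrac12\bigl(\sqrt{1+k}\mp\sqrt{1-k}\bigr),\qquad\lambda_3=1 .
\]
Hence $S=1+\sqrt{1+k}$. For every $k\in(0,1)$, the rogue wave at $\lambda_3$ is localized and has height $3+\sqrt{1+k}>3\av{|u|}$.

\subsubsection{Complex-conjugate eigenvalues}

For \eqref{solA}, the eigenvalues found in \cite{CPW} are
\[
\lambda_1=\sqrt k,\qquad\lambda_{2,3}=\tfrac12\bigl(\sqrt{1+k}\pm i\sqrt{1-k}\bigr),
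\]
so that $e=2k$. Since $dq$ is imaginary on $(-\lambda_1,\lambda_1)$, we have $\mathsf q=2(\lambda^2-s_1)(\lambda^2-s_2)$ with $s_1\in(0,k)$ and $s_2=k-s_1$. Using $e_2+e_3=k$ and $e_2e_3=\frac14$, we find
\[
\mathsf q(z_1)=2s_1s_2>0,\qquad\mathsf q(z_{2,3})=2s_1s_2-\tfrac12<0 .
\]
Using $b=k-I/2$ and $\re\lambda_2^3=(k-\frac12)a_2$, we find
\[
\im\mathsf p(z_1)=-\tfrac12\sqrt k\,I,\qquad\im\mathsf p(z_{2,3})=\tfrac12a_2(1-I).
\]
At the quarter period $t=K(k)$, formula \eqref{solA} gives $|u|^2=k+(1-k)\cn^2(\sqrt2\,x;\kappa)$. So $0<I<1$, and \eqref{Gamma} holds for all three eigenvalues.

Here $S=\sqrt k+\sqrt{1+k}$, and the heights are
\[
H_1=3\sqrt k+\sqrt{1+k},\qquad H_2=H_3=\sqrt k+2\sqrt{1+k}.
\]
By \eqref{main}, $M_2>3$ for the real eigenvalue if $k\ge\frac13$ and for the complex eigenvalues if $k\le\frac13$. For both families, the values of $M_1$ given by \eqref{M} agree with the seven values tabulated in \cite{CPW}.

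The bound fails for the real eigenvalue when $k$ is small. As $k\to0$, the periods of $|u|$ have finite limits, and $|u|$ converges to $|\cn(\sqrt2\,x;1/\sqrt2)|$ uniformly on bounded sets. Since $\int_0^{K(\kappa)}\cn(s;\kappa)\,ds=\kappa^{-1}\arcsin\kappa$ and $H_1\to1$, we obtain
\[
\lim_{k\to0}\frac{H_1}{\av{|u|}}=\frac{2\sqrt2\,K(1/\sqrt2)}{\pi}\approx1.67 .
\]

\section{Conclusion}\label{s5}

We have proved that the factor three of the Peregrine solution is the minimum of $M_2$ over all finite-gap backgrounds, provided that the tallest wave at the outermost eigenvalue is taken. This establishes the numerical observation of \cite{CPW} in a corrected form and extends it from genus two to every genus. The number of eigenvalues and the distances between them are unrestricted.

Several questions remain. First, Section \ref{s32} suggests that $\av{|u|}$ never exceeds the mean of $|\sum_ja_je^{i\phi_j}|$ over independent uniform phases. We have not proved this for $N\ge3$. Second, a solution with $N\ge4$ and resonant frequencies visits only part of the torus, and \eqref{main} does not control its own space-time mean. Third, the constant in \eqref{main} is independent of $N$, so an extension to periodic backgrounds with infinitely many gaps seems possible.

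\appendix

\section{Change of variables \eqref{AC}}\label{appA}

Consider all real vector polynomials $w$ close to the level set, and let $\zeta$ be the nearby simple root of $w\cdot w$. Such a $w$ is described by $\zeta$, by the unit vector $n$ that the rotation takes to the third axis, and by $(A,C)$. We choose the frame around $n$ locally.

For fixed $(n,\zeta)$, the pairs $(A,C)$ parametrize the kernel of the linear map
\[
w\mapsto(\alpha^*(\zeta),\gamma(\zeta))\in\C^2 .
\]
The volume factor of this parametrization depends only on $\zeta$. We now freeze this linear map and apply it to the variations of $w$ in the four remaining directions.

A variation $\delta\zeta$ at fixed $(A,C)$ has the image
\[
\bigl(-A^*(\zeta)\,\delta\zeta,\ -2iaC(\zeta)\,\delta\zeta\bigr).
\]
A tilt of $n$ by $\epsilon\in\C$ gives $\delta\alpha=\epsilon\gamma$ and $\delta\gamma=-\re(\bar\epsilon\alpha)$, and has the image
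\[
\bigl(0,\ -iaA(\zeta)\,\bar\epsilon\bigr).
\]
Rotations of the frame about $n$ are tangent to the kernel and do not contribute. The resulting matrix is block triangular, and its real determinant has modulus $a^2|A(\zeta)A^*(\zeta)|^2$. Hence
\[
dw=m(\zeta)\,|\tilde P(\zeta)|^2\,dn\,d^2\zeta\,dA\,dC,\qquad\tilde P=AA^*+DC^2,
\]
where $m(\zeta)>0$ depends only on $\zeta$.

We have $w\cdot w=D\tilde P$. The map $(\zeta,\tilde P)\mapsto D\tilde P$ is a local diffeomorphism, because $D$ and $\tilde P$ are coprime, and its Jacobian depends only on $(\zeta,\tilde P)$. It follows that $P_j$ is a regular value of $(A,C)\mapsto\tilde P$, and that \eqref{leray} is a constant multiple of $dn\,d\nu_\xi$. A rotation-invariant function does not depend on $n$, so its average is the average with respect to $\nu_\xi$.

\section{Condition \eqref{Gamma} for almost every spectrum}\label{appB}

The function $\Gamma_j$ is real-analytic on the connected manifold of ordered spectra. It is therefore enough to find one spectrum with $\Gamma_j\ne0$.

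Fix the other eigenvalues, take $\xi=\xi_j$ large, and let $a=a_j\to0$. Near the segment $[\bar z_j,z_j]$, write $dp=f_1\,dz/\sqrt D$ and $dq=f_2\,dz/\sqrt D$. The functions $f_1$ and $f_2$ are holomorphic and real on $\R$. Under this degeneration \cite[Ch.~III]{Fay}, they converge near $\xi$ to $(z-\xi)p_0'$ and $(z-\xi)q_0'$, where $p_0$ and $q_0$ are the integrals for $E_j$.

The periods around the segment are $i\int_0^{2\pi}f_m(\xi+ia\cos\phi)\,d\phi$, $m=1,2$. They are imaginary, so they vanish. This gives $f_m(\xi)=\frac14a^2f_m''(\xi)+O(a^4)$, and therefore
\[
f_m(z_j)=iaf_m'(\xi)-\tfrac14a^2f_m''(\xi)+O(a^3).
\]
Consequently, $\Gamma_j$ is a positive multiple of
\[
\im\bigl(\overline{f_1(z_j)}f_2(z_j)\bigr)=\tfrac12a^3\bigl[(p_0'q_0''-p_0''q_0')(\xi)+o(1)\bigr].
\]
The function $p_0'q_0''-p_0''q_0'$ tends to $2$ as $\xi\to\infty$. Hence $\Gamma_j\ne0$ for large $\xi$ and small $a$.

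\end{document}
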